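\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newenvironment{Proof}[1][Proof.]{\begin{proof}[\upshape\bfseries #1]}{\end{proof}}

\newcommand{\kk}{\Bbbk}
\newcommand{\NB}{\mathrm{noncom\text{-}Bicom}}
\newcommand{\AsS}{\mathrm{As}(S)}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Ts}{\mathsf T}
\newcommand{\Us}{\mathsf U}
\newcommand{\Ws}{\mathsf W}
\newcommand{\af}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\im}{\operatorname{im}}

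\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\allowdisplaybreaks[1]

\title[Special identities in finite dimension]{Special identities of nonsymmetric bicommutative operations in finite-dimensional algebras with an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonsymmetric operad, special identity, word problem, finite basis problem, associative algebra with an operator}
\subjclass[2020]{17A30, 17A50, 16R10}

\begin{document}
\begin{abstract}
Let $S$ be a linear operator on an associative algebra such that $aS(S(b)c)=S(aS(b))c$. Sartayev and Ydyrys proved that, on the class of all such algebras, the products $aS(b)$ and $S(a)b$ acquire exactly $n-2$ new nonsymmetric identities in each arity $n\geq8$. We extend this theorem to every class containing one explicit algebra of dimension $43$. For every class containing a second finite-dimensional algebra, the $n-2$ identities stay independent modulo all identities of lower degree, including those which permute or repeat variables. An algebra of dimension $19$ already rules out a finite basis. The proofs rest on a classification of all operated words modulo the relation on $S$. It also shows that the operad generated by the two products has dimension $2^{n-5}(n^2+7n-1)-3$ in arity $n\geq5$. The ground field is arbitrary.
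\end{abstract}
\maketitle

\section{Introduction}
A linear operator $S$ on an associative algebra produces two further multiplications,
\[
a\prec b=aS(b),\qquad a\succ b=S(a)b.
\]
Their identities are usually computed in the free algebra with an operator of the given type. One may then ask how much of the answer is visible in a concrete algebra. Such an algebra satisfies more identities, and these can turn an infinite independent system into a consequence of finitely many relations.

Derivations lead in this way to noncommutative Novikov algebras \cite{SKNov}, and Rota--Baxter operators lead to dendriform algebras \cite{Aguiar}. Mashurov and Sartayev \cite{MS} attached the relation
\[
aS(S(b)c)=S(aS(b))c
\]
to the nonsymmetric bicommutative operad $\NB$. We call an associative algebra with such an operator an \emph{$S$-algebra}, and write $\phi\colon\NB\to\AsS$ for the resulting morphism of operads. Sartayev and Ydyrys \cite{SY} found a minimal generating set of $K=\ker\phi$. Its part of arity $n\geq8$ is an explicit set $\Sigma_n$ of $n-2$ identities. Their theorem concerns the class of all $S$-algebras and nonsymmetric consequences. It can fail for smaller classes. Commutative $S$-algebras give only the bicommutative identities \cite{SY}, and every variety of bicommutative algebras is finitely based \cite{DZ}.

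The purpose of this paper is to strengthen that theorem in two directions. First, we construct an $S$-algebra $\Ec$ of dimension $43$ whose nonsymmetric identities in $\prec,\succ$ are exactly the elements of $K$. The theorem of \cite{SY} therefore holds for every class containing $\Ec$. Second, we admit arbitrary polynomial identities, which need not be multilinear or homogeneous. If a class contains the algebra $\UT_9(\Ec)$ of upper triangular matrices, then $\Sigma_n$ is linearly independent modulo the consequences of all its identities of degree less than $n$. The same is true if the class contains all $S$-algebras with $A^5=0$. To exclude a finite basis, it suffices to have one algebra of dimension $19$, or all $S$-algebras with $A^4=0$. No restriction is placed on the field.

Finite-dimensional nonassociative algebras without a finite basis of identities go back to Polin \cite{Polin}, Mal'tsev and Parfenov \cite{MP}, and L'vov \cite{Lvov}. Stronger forms of this property appear in \cite{IK}, and \cite{Drensky} is a recent survey. Several of these examples are smaller than ours. What is new here is that the operations come from an $S$-algebra, and that the conclusion passes to every larger class of $S$-algebras. We do not claim that our dimensions are minimal.

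We also solve the word problem for the whole operad $\AsS$, by giving complete invariants of an arbitrary operated word. Applied to the image of $\phi$, they give a basis and the formula
\[
\dim K_n=\binom{2n-2}{n-1}-2^{n-5}(n^2+7n-1)+3,\qquad n\geq5.
\]
These dimensions were obtained by computer in \cite{SY} for $n\leq7$. Much of our description of the derived words can be assembled from the sector analysis of that paper. Here it follows from the general classification.

Several tools are taken from \cite{SY}: regular words, the properties $\LL$ and $\RR$, rigid ends, the monomials $P_m^h$, and the choice of the monomials whose coefficients prove independence. Lemma~\ref{lem:realization} is a variant of the fact that binary trees with a fixed canopy form an interval in the Tamari lattice \cite{Giraudo,PRV}. Our algebras combine matrices with their natural module, as in \cite{Lvov}. The independence proof is a linear version of the isoterm method for semigroups \cite{Perkins}. That the sets $\Sigma_n$ generate $K$ in arities $n\geq8$ is quoted from \cite{SY}, and is used only in the last sentence of Theorem~\ref{thm:main}(a).

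Finite fields need some attention, since an ideal of identities over such a field need not be homogeneous. For this reason we evaluate whole families of words of unbounded degree at once, and recover a single degree by an alternating sum.

The paper ends with the observation that the bound $A^4=0$ is sharp: for the class defined by $A^3=0$, five identities are enough.

\section{Preliminaries and operated words}
Throughout, $\kk$ is an arbitrary field, and no unit is assumed. We abbreviate $S(w)$ to $[w]$. A \emph{word} is a nonempty sequence of \emph{factors}, each of which is a variable or a \emph{bracket} $[u]$, where $u$ is a word. A \emph{product} is a word with at least two factors. The \emph{levels} of $w$ are $w$ itself and the arguments of its brackets. An occurrence of a variable is a \emph{singleton} if it is the whole argument of a bracket.

A \emph{move} is an application, in either direction and at any place, of
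\begin{equation}
A[\beta C]=[A\beta]C,
\label{R}
\end{equation}
where $A,C$ are words and $\beta$ is a bracket. Words joined by moves are \emph{equivalent}, written $u\sim v$. The equivalence classes form a basis of the free $S$-algebra. Reading words from right to left is called \emph{reflection} and is denoted by $\rho$. It respects \eqref{R} and exchanges $\prec$ with $\succ$.

\medskip
\noindent\textbf{The known identities.}

The operad $\NB$ is defined by
\begin{equation}
a\succ(b\prec c)=(a\succ b)\prec c,\qquad
a\prec(b\succ c)=(a\prec b)\succ c,
\label{NB}
\end{equation}
and has dimension $\binom{2n-2}{n-1}$ in arity $n$ \cite{MS,SY}. A word is \emph{regular} if each of its levels has exactly one variable among its factors. The regular words are precisely the images of monomials in $\prec,\succ$ \cite{SY}. We often denote a monomial and its image by the same symbol. A monomial is \emph{nonsymmetric} if its sequence of variables is $x_1,\ldots,x_n$.

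Let $L_r(u_1,\ldots,u_r)=(\cdots(u_1\succ u_2)\cdots)\succ u_r$. For $2\leq h<m$, set
\[
P_m^h=L_{m-h}\bigl(x_1\succ L_h(x_2,\ldots,x_{h+1}),x_{h+2},\ldots,x_m\bigr).
\]
For $m\geq4$, set $T_m=P_m^3$ and $\widetilde T_m=\rho T_m$. The identities of \cite{SY} are
\begin{align*}
F_r:&\quad a\succ\bigl(b\succ L_r(c_1,\ldots,c_r)\bigr)
=a\succ L_{r-1}\bigl(b\succ(c_1\succ c_2),c_3,\ldots,c_r\bigr),\\
G_r:&\quad a\succ\bigl(L_r(b_1,\ldots,b_r)\succ(c\succ d)\bigr)
=T_{r+1}(a,b_1,\ldots,b_r)\succ(c\succ d),\\
J_q:&\quad (a\succ(b\succ c))\prec\widetilde T_{q+1}=T_4\prec\widetilde T_q,\\
H_{p,q}:&\quad T_p\prec\widetilde T_{q+1}=T_{p+1}\prec\widetilde T_q,
\end{align*}
where $r\geq3$ and $p,q\geq4$, and both sides have the same sequence of distinct variables. Each name also stands for the left side minus the right side. For $n\geq8$, let
\[
\Sigma_n=\{F_{n-2},\rho F_{n-2},G_{n-3},\rho G_{n-3},J_{n-4},\rho J_{n-4}\}
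\cup\{H_{p,n-p-1}:4\leq p\leq n-5\}.
\]

\begin{theorem}[Sartayev and Ydyrys \cite{SY}]
\label{thm:SY}
These identities and their reflections hold in all $S$-algebras. For $n\geq8$, the set $\Sigma_n$ is a basis of $K_n$ modulo the nonsymmetric consequences of $K_1,\ldots,K_{n-1}$.
\end{theorem}

\noindent\textbf{Atoms and links.}

As in \cite{SY}, $\LL(w)$ means that $w$ is equivalent to a product ending in a bracket, and $\RR(w)$ means that $w$ is equivalent to a product beginning with a bracket. A move in a word with one factor takes place inside that factor. Such a word therefore has neither property, and $[u]\sim[v]$ if and only if $u\sim v$. The next lemma decides both properties recursively.

\begin{lemma}
\label{lem:LR}
Let $w=f_1\cdots f_m$ be a product. Suppose some factor $f_i=[u]$ satisfies $i<m$ and $\LL(u)$, or $i>1$ and $\RR(u)$. Then both $\LL(w)$ and $\RR(w)$ hold. If there is no such factor, then $\LL(w)$ holds exactly when $f_m$ is a bracket, and $\RR(w)$ holds exactly when $f_1$ is a bracket.
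\end{lemma}
\begin{Proof}
In the first case, up to reflection, $w\sim P[A\beta]C$, where only $P$ may be empty. Then $w\sim PA[\beta C]\sim[PA\beta]C$. In the second case, each move takes place inside a factor, and the resulting word is again in the second case.
\end{Proof}

\begin{definition}
A bracket $[u]$ occurring in a product $w$ is \emph{active} if $\LL(u)$ holds and some variable of $w$ lies to its right, or if $\RR(u)$ holds and some variable of $w$ lies to its left. The \emph{atoms} of $w$ are its maximal inactive brackets and the variables outside them. We list them from left to right as $z_1,\ldots,z_m$. The brackets outside the atoms are \emph{links}. An atom $z_p$ is a \emph{pivot} if it is a bracket and $1<p<m$. Links and pivots are called \emph{inner factors}.
\end{definition}

\begin{lemma}
\label{lem:atoms}
A move in a product either replaces one atom by an equivalent atom, or keeps all atoms and changes one link. In the latter case, the bracket $\beta$ in \eqref{R} is an inner factor.
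\end{lemma}
\begin{Proof}
The bracket which changes in \eqref{R} is active on both sides. Every other bracket keeps its variables and the class of its argument, so it stays active or stays inactive. If the move happens within an inactive bracket, it happens within an atom. Otherwise the changing bracket is a link and the atoms are untouched. Then $\beta$ is a link or an atom, and there are atoms on both sides of it.
\end{Proof}

Fix symbols $z_1,\ldots,z_m$, and declare some of $z_2,\ldots,z_{m-1}$ to be pivots. A \emph{skeleton} is a bracketing of $z_1\cdots z_m$ in which every level has at least two factors. Its brackets are called links, and its moves are the instances of \eqref{R} with $\beta$ an inner factor. Every product has a skeleton, obtained by treating its atoms as symbols. By Lemma~\ref{lem:atoms}, two products are equivalent if and only if their atoms are equivalent term by term and their skeletons are equivalent.

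A skeleton is \emph{good} if each link either ends in an inner factor and avoids $z_m$, or begins with an inner factor and avoids $z_1$.

\begin{lemma}
\label{lem:good}
The skeleton of a product is equivalent to a good one. Each of its links contains a pivot.
\end{lemma}
\begin{Proof}
Treat the links from the outside inwards. Up to reflection, a link $[u]$ avoids $z_m$ and satisfies $\LL(u)$. Replace $u$ by an equivalent word $A\beta$. The bracket $\beta$ is neither $z_1$ nor $z_m$, so it is inner. The links already treated keep their form, and the number of links is constant. Hence the process ends in a good skeleton.

In a good skeleton every innermost link, and thus every link, contains a pivot. Moves preserve this property, because the new link contains $\beta$.
\end{Proof}

\section{The word problem and the derived case}

We first classify good skeletons with given atoms and $k\geq1$ links.

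\medskip
\noindent\textbf{Patterns and chains.}

\begin{definition}
Cut $z_1\cdots z_m$ into $k+2$ nonempty consecutive \emph{blocks}. A block consisting of a single pivot is \emph{neutral}. Mark every other block as \emph{left} or \emph{right}. The result is a \emph{pattern} if the first block is left, the last is right, and no left block is immediately followed by a right block. A \emph{realization} is a planar binary tree with the blocks as leaves, in which left blocks are left children and right blocks are right children. We read it as a skeleton whose links are the $k$ internal vertices other than the root.
\end{definition}

In a binary tree, a left leaf immediately followed by a right leaf is its sibling. Hence a binary tree on blocks realizes a pattern exactly when every pair of sibling leaves includes a neutral block.

\begin{lemma}
\label{lem:realization}
Every pattern has a realization, and all its realizations are equivalent. A run of consecutive blocks which does not begin with a right block or end with a left block forms a subtree of some realization.
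\end{lemma}
\begin{Proof}
We prove this by induction on the number of leaves, allowing any marking in which the first leaf is not right, the last is not left, and the neutral leaves are inner factors. Let $U'$ be the earliest leaf after the first one which is not left, and let $U$ be its predecessor. Then $U$ is not right. Joining $U$ and $U'$ into a neutral leaf gives a shorter sequence, and existence follows.

Given a realization, let $(P,Q)$ be the smallest subtree containing $U$ and $U'$. Suppose $P=(P_1,P_2)$ is not a leaf. Then $P_2$ is a link, or it is $U$, which is then a right child and hence neutral. So passing to $(P_1,(P_2,Q))$ is a move and gives another realization. The smallest subtree containing $U,U'$ has become smaller. The same applies if $Q$ is not a leaf. Thus $U,U'$ can be made siblings, and induction gives the equivalence. For the last assertion, realize the run and treat it as one neutral leaf.
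\end{Proof}

We may therefore speak of equivalent patterns. A \emph{chain with center $z_p$} is a pattern in which $z_p$ is a neutral block, all marked blocks before it are left, and all marked blocks after it are right. We write it as
\[
\langle A_i|\cdots|A_1|\underline{z_p}|C_1|\cdots|C_j\rangle.
\]
It is realized by adjoining the blocks to the center one at a time, with a bracket after each step but the last. We use the same notation when the center is any inner factor and the blocks are any words. By \eqref{R}, the way in which left and right steps are interleaved does not affect the class. A pivot $z_p$ is \emph{central} if $3\leq p\leq m-2$.

\begin{lemma}
\label{lem:exchange}
If $z_p$ is central, all chains with center $z_p$ and $k$ links are equivalent.
\end{lemma}
\begin{Proof}
The moves
\[
A'A[[\beta C]C']\sim A'[A[\beta C]]C'\sim A'[[A\beta]C]C'\sim[A'[A\beta]]CC'
\]
show that $\langle A'A|\underline\beta|C|C'\rangle\sim\langle A'|A|\underline\beta|CC'\rangle$.
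Consider the gaps between consecutive atoms which are not adjacent to $z_p$. They form two nonempty sets, one on each side of $z_p$, and a chain is a choice of $k-1$ of these gaps to be cut. Taking for $\beta$ the subtree on the intervening blocks, we can trade any cut on one side for any uncut gap on the other. The transpositions between the two sets generate the symmetric group of their union.
\end{Proof}

\begin{lemma}
\label{lem:transfer}
Fix words $A,D$, inner factors $\beta,\gamma$, a string of atoms $W$, and $j\geq0$. Then all the words
\begin{align}
&\langle A|\underline\beta|C_1|\cdots|C_j|U\gamma D\rangle,&&C_1\cdots C_jU=W,\label{formA}\\
&\langle A\beta U|C_1|\cdots|C_j|\underline\gamma|D\rangle,&&UC_1\cdots C_j=W,\label{formB}
\end{align}
are equivalent to one another. Here $U$ and $W$ may be empty, and the $C_i$ may not.
\end{lemma}
\begin{Proof}
To a factorization $W=C_1\cdots C_iUC_{i+1}\cdots C_j$, assign the word $A[\beta'U\gamma']D$, where
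\[
\beta'=[\cdots[\beta C_1]\cdots C_i],\qquad
\gamma'=[C_{i+1}\cdots[C_j\gamma]\cdots].
\]
One move turns it into \eqref{formA} when $i=j$, and into \eqref{formB} when $i=0$. Suppose $CU=U'C'$ with $C,C'$ nonempty. For inner factors $\beta_0,\gamma_0$,
\begin{multline*}
A[[\beta_0C]U\gamma_0]D\sim A[\beta_0C]U[\gamma_0D]\sim[A\beta_0]CU[\gamma_0D]\\
\sim[A\beta_0]U'[C'\gamma_0]D\sim A[\beta_0U'[C'\gamma_0]]D.
\end{multline*}
So the consecutive terms $C,U$ of a factorization may be replaced by $U',C'$, and conversely. First bring the distinguished term $U$ to the right end. Then bring it to the left end, each time taking $C'$ to be one atom. The final factorization depends only on $W$ and $j$.
\end{Proof}

\noindent\textbf{Loose and tight patterns.}

\begin{definition}
A block is \emph{long} if it has at least two atoms. A long right block is \emph{loose} if a pivot other than $z_2$ lies in it or to its left. A long left block is \emph{loose} if a pivot other than $z_{m-1}$ lies in it or to its right. A pattern is \emph{loose} if it has a loose block, and \emph{tight} otherwise.
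\end{definition}

A right block cannot contain $z_2$, and a left block cannot contain $z_{m-1}$. Hence all pivots of a tight pattern are neutral blocks. If there is only one pivot, every pattern is a chain centered at it. If this sole pivot is $z_2$ or $z_{m-1}$, every pattern is tight.

\begin{proposition}
\label{prop:loose}
All loose patterns with $k$ links are equivalent. If there is one, then every pivot is the center of a loose chain with $k$ links.
\end{proposition}
\begin{Proof}
Assume that a loose pattern exists, so that $k+2<m$. Every chain with a central center is then loose. If $z_2$ is a pivot, there is another pivot $z_q$, and a chain with center $z_2$ and no cut between $z_q$ and $z_{q+1}$ is loose. Together with reflection, this proves the second assertion.

\emph{Changing the center.} Consider a chain with center $z_p$ and a pivot $z_q$, $q>p$, lying in the block $C_j$. Suppose that $C_l$ is long for some $l\geq j$. Let $\beta'$ be the subtree on $z_p,C_1,\ldots,C_{j-1}$. We obtain a level of the form $\beta'U\gamma D$ as follows.
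\begin{itemize}
\item If $C_j=Uz_qD$ with $D$ nonempty, take $\gamma=z_q$.
\item If $C_j=Vz_q$ with $V$ nonempty, use
$[\beta'Vz_q]C_{j+1}\sim\beta'V[z_qC_{j+1}]\sim\beta'[Vz_q]C_{j+1}$.
\item If $C_j=z_q$, write $C_l=CD$ and let $\gamma_0$ be obtained by adjoining $C_{j+1},\ldots,C_{l-1}$ to $z_q$. By Lemma~\ref{lem:realization}, some realization has the level $[\beta'\gamma_0]CD\sim\beta'[\gamma_0C]D$.
\end{itemize}
In each case $\gamma$ is built from $z_q$ by adjoining blocks. Now pass from \eqref{formA} to \eqref{formB}, with $A=A_1$ and $\beta=z_p$. The result is a chain with center $z_q$ in which $z_{p-1}$ and $z_p$ share a block.

\emph{Loose chains.} Suppose a central pivot exists. For central $z_p,z_q$ with $p<q$, change the center in a chain at $z_p$ which has no cut between $z_q$ and $z_{q+1}$. With Lemma~\ref{lem:exchange}, this shows that all chains with central centers are equivalent. The center of a loose chain at $z_2$ can be changed to the next pivot, which is central. Reflection handles $z_{m-1}$.

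If there is no central pivot, the pivots are $z_2$ and $z_{m-1}$, and they are distinct. Put $A=z_1$, $\beta=z_2$, $\gamma=z_{m-1}$, $D=z_m$. Changing the center turns a loose chain at $z_2$ into \eqref{formB}, and a loose chain at $z_{m-1}$ into \eqref{formA}. Lemma~\ref{lem:transfer} identifies them all.

\emph{Other loose patterns.} We show by induction on $k$ that a loose pattern is equivalent to a loose chain. By reflection, assume that it has a loose right block. If it is not a chain, some right block precedes the last left block $A$. The block following $A$ is a pivot $z_q$. Choose a realization containing $[Az_q]$ and regard this link as a new pivot. At least three atoms precede it, so the loose right block is still loose in the smaller pattern. By induction, that pattern is equivalent to a loose chain centered at the new pivot. Expanding the pivot gives a chain with center $z_q$, and the loose block of the smaller chain stays loose.
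\end{Proof}

\begin{lemma}
\label{lem:reduction}
A good skeleton with $k\geq1$ links is equivalent to a pattern.
\end{lemma}
\begin{Proof}
Up to reflection, there is an innermost link $[Az_q]$ with $z_q$ a pivot. If $k=1$, the skeleton is $P[Az_q]C\sim[PAz_q]C$, a chain. If $k>1$, regard the link as an atom $\zeta$, which is a pivot unless it contains $z_1$. The smaller skeleton is good, so by induction it is equivalent to a pattern.

If $\zeta$ is a pivot, we may assume that it is a neutral block. This is automatic for a tight pattern, and follows from Proposition~\ref{prop:loose} for a loose one. Expanding $\zeta$ gives a realization of a pattern.

Otherwise the first block is $\zeta U$, with $U$ possibly empty. Its sibling $\gamma$ in a realization is an inner factor. The move $[Az_q]U\gamma\sim A[z_qU\gamma]$ produces a binary tree whose first two blocks are $A$ and $z_qU$. Every pair of sibling leaves still includes a neutral block.
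\end{Proof}

\begin{lemma}
\label{lem:tight}
A tight pattern is equivalent to no other pattern. In any skeleton equivalent to it, the smallest level containing two given pivots consists of two inner factors.
\end{lemma}
\begin{Proof}
Suppose a realization has a level $z_1[\beta C]$ with $C=C'C''$ a long block. Replacing this level by $z_1[\beta C']C''$ will be called \emph{splitting}. By tightness, $z_2$ is the only pivot within this level. Splitting at the other end is defined by reflection; if both are possible, they concern disjoint subtrees. We claim that the realizations, split at none, one or both ends, form a set closed under moves.

A move erases a link and forms a new one at an inner factor which is neither first nor last in the resulting level. In a realization, erasing a link gives a level $PQR$ made of three subtrees. Long blocks contain no pivots, so the inner factor is $Q$. If neither $P$ nor $R$ is a long block, the move gives another realization. If $R$ is a long block, it is a right block. Since $Q$ contains a pivot, tightness forces this pivot to be $z_2$, and so $P=z_1$. The move then gives a realization or a split realization. The case of a long block $P$ is symmetric.

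Now consider a split level $z_1[\beta C']C''$. A link with this argument cannot move, since neither end of the argument is inner. Erasing $[\beta C']$ gives the level $z_1\beta C$ just considered. Erasing a link inside $[\beta C']$ gives a level whose only inner factor is its first factor, so there is no such move. All remaining moves treat the split level as a unit and are covered by the previous paragraph. This proves the claim, and the second assertion of the lemma follows.

A split level has a link between two atoms, which never happens in a realization of any pattern. It remains to see that a realization of a tight pattern realizes no other pattern. Outside the innermost links, the blocks must be the maximal runs of atoms in the levels. An innermost link must be cut into a pivot and one other block. It has either two atoms or only one pivot, so this cut is unique. The tree then determines the marks.
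\end{Proof}

By Lemmas~\ref{lem:good} and \ref{lem:reduction}, the skeleton of a product with at least one link is equivalent to a pattern. Define the \emph{type} of the product to be this pattern if it is tight, and to be the symbol ``loose'' otherwise. The type is well defined by Lemma~\ref{lem:tight}, and the proofs above compute it.

\begin{theorem}
\label{thm:word}
Two products are equivalent if and only if their sequences of atoms are equivalent term by term, they have the same number $k$ of links, and, when $k\geq1$, they have the same type.
\end{theorem}
\begin{Proof}
Necessity follows from Lemmas~\ref{lem:atoms} and \ref{lem:tight}. Sufficiency follows from Lemma~\ref{lem:realization} for a tight type and from Proposition~\ref{prop:loose} for the loose type.
\end{Proof}

Since $[u]\sim[v]$ means $u\sim v$, this classifies all operated words recursively.

\medskip
\noindent\textbf{The derived words.}

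A word is \emph{left rigid} if it is a variable or has the form $[u][y_1]\cdots[y_j]y$, where $u$ is left rigid, $j\geq0$, and $y_1,\ldots,y_j,y$ are variables. Such a word is determined by its sequence of variables and its singletons. \emph{Right rigid} words are the reflections of these.

Every regular product satisfies $\LL$ or $\RR$. By Lemma~\ref{lem:LR} and induction, a regular word fails $\LL$ exactly when it is left rigid. Thus each atom of a regular product is a variable or a bracket of the following kind: $[u]$ with $u$ left rigid in the first position, $[v]$ with $v$ right rigid in the last position, and $[x]$ with $x$ a variable elsewhere. Only sequences of at least two such atoms are considered below. A sequence is \emph{exceptional} if, up to reflection, it is
\begin{equation}
[u],[x_2],x_3,\ldots,x_l\qquad\text{or}\qquad[u],[x_2],x_3,\ldots,x_l,[v],\qquad l\geq4.
\label{exceptional}
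\end{equation}

\begin{proposition}
\label{prop:derived}
A sequence is the sequence of atoms of a regular product if and only if it has no pivot and exactly one variable atom, or has both a pivot and a variable atom. If it is not exceptional, all regular words with these atoms are equivalent. The regular words with the atoms \eqref{exceptional} are, respectively,
\[
P_l^h(u,x_2,\ldots,x_l),\qquad P_l^h(u,x_2,\ldots,x_l)\prec v,\qquad3\leq h<l,
\]
and they are pairwise inequivalent.
\end{proposition}
\begin{Proof}
A regular product with $k$ links has $k+1$ variable atoms, and $k=0$ if there is no pivot. This proves necessity. Conversely, we construct a good skeleton with one variable in each level. Its links are active, so the word has the prescribed atoms. If there is one variable atom, use no links. Suppose there are more. If a pivot is adjacent to a variable other than $z_1,z_m$, join the two into a link, regard it as a pivot, and use induction. Otherwise the variable atoms are $z_1,z_m$, and we take $z_1[z_2\cdots z_m]$.

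Now fix the atoms, and hence $k$. We may assume $k\geq1$. If there are at least two pivots, Lemma~\ref{lem:tight} shows that a regular word is loose, since each of its levels has a variable. If the only pivot is central, Lemma~\ref{lem:exchange} applies. Both cases give one class.

Up to reflection, it remains to consider the sole pivot $z_2$. The links are then nested around $z_2$. Each level of the skeleton consists of one inner factor, one variable, and possibly the end atoms which are brackets. If $z_1,z_m$ are variables, then $k+2=m$ and there is only one chain. If $z_1$ is a variable and $z_m$ is a bracket, the level of $z_m$ is $\beta z_{m-1}z_m$ or $z_1[\beta z_{m-1}]z_m\sim[z_1\beta]z_{m-1}z_m$. In both cases we get the chain whose only long block is $z_{m-1}z_m$.

If $z_1$ is a bracket, the sequence is \eqref{exceptional}. The levels adjoin $x_3,\ldots,x_l$ in turn, and $[v]$, if present, lies in the outermost one. Let $[u]$ lie in the level of $x_{h+1}$. Then the word is $P_l^h(u,x_2,\ldots,x_l)$, followed by $[v]$ in the second case. By Lemma~\ref{lem:LR}, the required links are all active exactly when $h\geq3$. The move $[u][\beta x_h]x_{h+1}\sim[[u]\beta]x_hx_{h+1}$ shows that the type is the chain with all gaps cut, except the gap after $x_h$ and the gap before $[v]$. These tight patterns are distinct.
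\end{Proof}

Choosing one word from each of these classes gives a basis of $\im\phi$ in arities at least two.

\begin{theorem}
\label{thm:dimension}
The Hilbert series of $\im\phi$ is
\[
\sum_{n\geq1}\dim(\im\phi_n)\,t^n
=\frac{t-5t^2+10t^3-7t^4-t^5-3t^6+4t^7+4t^8}{(1-t)(1-2t)^3}.
\]
In particular, $\dim\im\phi_n=2^{n-5}(n^2+7n-1)-3$ for $n\geq5$.
\end{theorem}
\begin{Proof}
The series $R$ of left rigid words satisfies $R=t+Rt/(1-t)$, so $R=t(1-t)/(1-2t)$. A single variable and the sequences without pivots contribute $t(1+R)^2$. Counting once each sequence with a pivot and a variable gives
\[
(t+R)^2\Bigl(\frac1{1-2t}-\frac1{1-t}\Bigr)-\frac{tR^2}{1-t}.
\]
Each sequence \eqref{exceptional}, and each reflected one, has $l-4$ further classes. These contribute $2R(1+R)t^4/(1-t)^2$. The sum of the three contributions is the stated fraction. Its coefficients begin with
\[
1,\ 2,\ 6,\ 19,\ 56,\ 151,\ 385,\ 949,\ 2285,\ 5405.
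\]
By partial fractions, the coefficient for $n\geq5$ is $2^nq(n)+c$ with $\deg q\leq2$. The values for $n=5,6,7,8$ determine $q$ and $c$.
\end{Proof}

The first seven coefficients agree with the computation in \cite{SY}.

\section{The finite-dimensional algebras}

An element $h$ of an associative algebra with an operator is \emph{admissible} if $xS(hy)=S(xh)y$ for all $x,y$. Admissible elements form a subspace, and we have an $S$-algebra exactly when this subspace contains the image of $S$. Matrix units are denoted by $e_{ij}$, and $\eps_1,\eps_2,\eps_3$ is the standard basis of the row space $V=\kk^3$.

\medskip
\noindent\textbf{An algebra attached to a matrix.}

Let $\af$ be a subalgebra of $M_3(\kk)$ and let $\sigma\in M_3(\kk)$. Take three copies $V_0,V_1,V_2$ of $V$, write $\xi_i$ for the copy of $\xi\in V$ in $V_i$, and set
\[
\Bc(\af,\sigma)=\kk a\oplus\af\oplus V_0\oplus V_1\oplus V_2.
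\]
The multiplication is given by the product of $\af$, by $\xi_ic=(\xi c)_i$ for $c\in\af$, and by $a\xi_1=\xi_2$. All other products of summands vanish. It is associative because multiplication by $a$ is a map of right $\af$-modules. Define
\[
S(a)=a,\qquad S(\af)=S(V_1)=0,\qquad S(\xi_0)=(\xi\sigma)_0+\xi_1,\qquad S(\xi_2)=(\xi\sigma)_2.
\]

\begin{lemma}
\label{lem:B}
The algebra $\Bc(\af,\sigma)$ is an $S$-algebra. Substitute $a$ for a variable $x$, $\xi_0$ for a variable $y$, and elements of $\af$ for all other variables. Let $w$ be a regular word, possibly with repeated variables, whose value has a nonzero component in $V_2$. Then its sequence of variables is $x,y,c_3,\ldots,c_m$, with the $c_i$ taking values in $\af$. If $x$ is a singleton, then $w=P_m^h$ for some $h$, with value
\begin{equation}
\bigl(\xi\,(\sigma c_3)\cdots(\sigma c_h)\,c_{h+1}\,(\sigma c_{h+2})\cdots(\sigma c_m)\bigr)_2.
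\label{value}
\end{equation}
Otherwise its value is $(\xi(\sigma c_3)\cdots(\sigma c_m))_2$.
\end{lemma}
\begin{Proof}
For $h\in\kk a+V_2$, both $b S(hc)$ and $S(bh)c$ vanish for all $b,c$. For $h=S(\xi_0)$ and $b,c$ in the listed summands, both vanish unless $b\in\kk a$ and $c\in\af$. For $b=a$, both equal $(\xi\sigma c)_2$.

By induction, a word with nonzero value has sequence of variables $x$, or $c\cdots c$, or $yc\cdots c$, or $xyc\cdots c$. Its value lies in $\kk a$, $\af$, $V_0+V_1$, or $V_2$, respectively. Since $S(\af)=0$, each bracket of $w$ other than $[x]$ contains $y$. The level of $y$ is thus $y$ or $[x]y$, and the latter vanishes. So the other levels are nested around $[y]$, and each adjoins one variable.

If a level has component $\eta_0$ in $V_0$, then its bracket times $c$ equals $(\eta\sigma c)_0+(\eta c)_1$. Multiplying this by $a$ gives $(\eta c)_2$, while $a$ times the bracket alone gives $\eta_2$. Each later level multiplies on the right by $\sigma c$. Both formulas follow.
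\end{Proof}

We put $\Bc=\Bc(M_3(\kk),e_{11}+e_{23})$. This algebra has dimension $19$.

\medskip
\noindent\textbf{The algebra $\Ec$.}

Let $\Bc_1=\Bc(\af,e_{12})$, where $\af$ is spanned by $e_{11},e_{21},e_{13},e_{23}$. Its dimension is $14$. The element $e_{13}$ is admissible, since $e_{13}\Bc_1=0$, $S(\Bc_1e_{13})\subseteq\kk(\eps_3)_1$ and $\eps_3\af=0$.

Let $\Bc_0$ be spanned by the matrices $e_{12},e_{22},e_{23},e_{13}$ and an element $\mathsf n$ whose products on both sides are zero. Let $S$ fix the matrices and send $\mathsf n$ to $e_{22}$. Then $S$ fixes all products, so $\Bc_0$ is an $S$-algebra.

A bar will denote the opposite algebra with the same operator. The direct product $\Cc=\Bc_0\times\Bc_1\times\overline{\Bc}_1$ is an $S$-algebra. Its elements
\[
\alpha=(e_{12},a,\bar e_{13}),\qquad\omega=(e_{23},e_{13},\bar a)
\]
are admissible and satisfy $\Cc\alpha=0=\omega\Cc$.

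Let $\Lambda$ have basis $\mathsf f,\mathsf p,\mathsf q,\mathsf r,\mathsf r'$ and nonzero products
\[
\mathsf{pp}=\mathsf{qp}=\mathsf p,\qquad\mathsf{pq}=\mathsf{qq}=\mathsf q,\qquad
\mathsf{rp}=\mathsf r'\mathsf p=\mathsf r,\qquad\mathsf{rq}=\mathsf r'\mathsf q=\mathsf r'.
\]
It is associative, since $\{\mathsf p,\mathsf q\}$ is a right zero semigroup acting on $\{\mathsf r,\mathsf r'\}$. On the direct product
\[
\Ec=\Lambda\times\Cc\times\overline\Lambda,\qquad\dim\Ec=43,
\]
extend the operator of $\Cc$ by
\[
S(\mathsf f)=\mathsf q,\qquad S(\mathsf r)=\mathsf r'+\alpha,\qquad
S(\bar{\mathsf f})=\bar{\mathsf q},\qquad S(\bar{\mathsf r})=\bar{\mathsf r}'+\omega,
\]
and by zero on the other basis elements of $\Lambda$ and $\overline\Lambda$. Exchanging barred and unbarred elements, and exchanging $e_{12}$ with $e_{23}$ in $\Bc_0$, defines an anti-automorphism commuting with $S$. So we may argue by reflection in $\Ec$.

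\begin{lemma}
The algebra $\Ec$ is an $S$-algebra.
\end{lemma}
\begin{Proof}
Let $h\in S(\Ec)$. Its $\Lambda$-component lies in $\kk\mathsf q+\kk\mathsf r'$. If $x\in\Lambda$, then $xh\in\kk\mathsf q+\kk\mathsf r'\subseteq\ker S$. Also $hy$ has no $\mathsf f$-component, so $xS(hy)\in\Lambda\mathsf r'=0$. Thus $xS(hy)=0=S(xh)y$. The case $y\in\overline\Lambda$ is symmetric.

If $y\in\Lambda$ and $x\in\Cc+\overline\Lambda$, then $S(hy)\in\kk(\mathsf r'+\alpha)$ and $S(xh)\in\Cc+\overline\Lambda$. Again both sides vanish, and the case $x\in\overline\Lambda$ is symmetric. If $x,y\in\Cc$, only the $\Cc$-component of $h$ matters. It lies in $S(\Cc)+\kk\alpha+\kk\omega$, so it is admissible in $\Cc$.
\end{Proof}

\noindent\textbf{Separation of the derived words.}

The \emph{standard substitution} for a left rigid word sends its first variable to $\mathsf r$, its other singletons to $\mathsf f$, and its remaining variables to $\mathsf p$. The word then has value $\mathsf r$. For a right rigid word, we use the reflected substitution in $\overline\Lambda$.

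\begin{lemma}
\label{lem:ends}
Divide $x_1,\ldots,x_n$ into three consecutive parts. On the first, use the standard substitution for a left rigid word $u$. On the third, use the one for a right rigid word $v$. Send the second part, which must be nonempty, into $\Cc$. Then a regular word in $x_1,\ldots,x_n$ vanishes unless it contains $[u]$ and $[v]$. If it does, its value is obtained by replacing them with $\alpha$ and $\omega$. The first or third part may be empty, in which case its condition is omitted.
\end{lemma}
\begin{Proof}
The ideal $\Cc$ is stable under $S$, so a subword containing a middle variable has its value in $\Cc$. Consider the two adjacent factors which meet at the end of the first part. The right one has its value in $\Cc$, so only the $\Cc$-component of the left one contributes. Subwords of the first part avoiding $x_1$ take values in the span of $\mathsf f,\mathsf p,\mathsf q$. Hence the word vanishes unless the left factor is $[u']$, where $u'$ involves the whole first part and its value has a nonzero $\mathsf r$-component.

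Suppose $u'$ is a product. Its last factor is not a bracket, as that would be a multiple of $\mathsf q$. So it is a variable sent to $\mathsf p$. The intermediate factors are nonzero brackets, and must be singletons sent to $\mathsf f$. The first factor is a nonzero bracket, so its argument again has a nonzero $\mathsf r$-component. By induction, $u'$ is left rigid with the same singletons as $u$. Thus $u'=u$. Reflection handles $v$.
\end{Proof}

Call a word \emph{exceptional} if, up to reflection, it is
\begin{equation}
P_m^h(u,x_2,\ldots,x_m)\quad\text{or}\quad P_m^h(u,x_2,\ldots,x_m)\prec v,\qquad2\leq h<m,
\label{excword}
\end{equation}
with $u$ left rigid and $v$ right rigid. This includes all regular words with an exceptional sequence of atoms.

\begin{lemma}
\label{lem:exceptional}
For a word \eqref{excword}, use the standard substitutions on $u,v$, and send
\[
x_2\mapsto(\eps_1)_0,\qquad x_{h+1}\mapsto e_{11},\qquad x_i\mapsto e_{21}\quad(3\leq i\leq m,\ i\neq h+1)
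\]
in $\Bc_1$. Then the word has value $(\eps_1)_2$ or $(\eps_3)_2$, respectively. All other regular words with the same sequence of variables vanish.
\end{lemma}
\begin{Proof}
By Lemma~\ref{lem:ends}, a nonvanishing word contains $[u]$, and $[v]$ in the second case, and these act as $a$ and $e_{13}$. As in Lemma~\ref{lem:B}, the remaining levels are nested around $[x_2]$ and adjoin $x_3,\ldots,x_m$ in turn. The factor $[v]$ can only be in the outermost level. So the word has the form \eqref{excword} with some $h'$ in place of $h$. Here $\sigma e_{21}=e_{11}$ and $\sigma e_{11}=0$. Hence \eqref{value} is zero for $h'\neq h$ and is $(\eps_1)_2$ for $h'=h$.
\end{Proof}

\begin{theorem}
\label{thm:faithful}
An element of $\NB(n)$ is an identity of $\Ec$ if and only if it belongs to $K_n$.
\end{theorem}
\begin{Proof}
Suppose a nontrivial linear combination of pairwise inequivalent regular words in $x_1,\ldots,x_n$ vanishes on $\Ec$. Clearly $n\geq2$. By Lemma~\ref{lem:exceptional}, no exceptional word occurs in it. By Proposition~\ref{prop:derived}, the words which occur have different sequences of atoms. Choose one of them, $w$, with the fewest atoms.

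Use the standard substitutions on those end atoms of $w$ which are brackets. Send the variable of each pivot to $\mathsf n$, and each variable atom to $e_{22}-\mathsf n\in\Bc_0$. The value of $w$ is one of the four matrix units of $\Bc_0$.

Let $w'$ be a word of the combination with nonzero value. It contains the bracket end atoms of $w$ by Lemma~\ref{lem:ends}. It contains the pivots of $w$, because $\mathsf n$ annihilates $\Ec$. No variable atom of $w$ is a singleton in $w'$, because $S(e_{22}-\mathsf n)=0$. The bracket atoms of $w$ are inactive in $w'$ too, so every atom of $w$ lies in an atom of $w'$. By the choice of $w$, each atom of $w'$ contains just one atom of $w$, and therefore equals it. Hence $w'=w$, and the combination has a nonzero value. This contradiction proves that every identity lies in $K_n$. The converse holds for any $S$-algebra.
\end{Proof}

\section{Independence and the main theorem}

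From now on, an identity is an arbitrary element of the absolutely free algebra $\Fc$ with operations $\prec,\succ$ on countably many variables. Its degree is the largest degree of its monomials. The \emph{consequences} of a set of identities form the smallest ideal which contains the set and is stable under all endomorphisms of $\Fc$.

Let $\UT_9(\Ec)=\Ec\otimes\UT_9(\kk)$ be the algebra of upper triangular $9\times9$ matrices over $\Ec$, with $S$ acting on the entries. It is an $S$-algebra containing $\Ec$. Let $\Nc_d$ be the class of all $S$-algebras $A$ with $A^d=0$.

For a set $\Ws$ of regular words, let $\chi_{\Ws}$ be the linear functional on $\Fc$ equal to $1$ on monomials whose image lies in $\Ws$, and to $0$ on all other monomials. A class of $S$-algebras \emph{detects} $\Ws$ if $\chi_{\Ws}$ vanishes on all its identities.

\medskip
\noindent\textbf{Four families of words.}

Write $w\succ s^i$ for the result of applying $w\mapsto w\succ s$ to $w$ a total of $i$ times, and define $s^j\prec w$ by reflection. With $i,j$ running over the nonnegative integers, put
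\begin{align*}
\Ts&=\{T_4(y_1,y_2,y_3,y_4)\succ s^i\},&
\widetilde\Ts&=\{(s')^j\prec\widetilde T_4(y_6,y_7,y_8,y_9)\},\\
\Us&=\{(y_1\succ(z\succ y_4))\succ s^i\},&
\widetilde\Us&=\{(s')^j\prec((y_6\prec z')\prec y_9)\},\\
\Ps&=\{((y_2\succ(y_3\succ y_4))\succ s^i)\succ y_5\},&
\Ps'&=\{y_1\succ(((y_2\succ z)\succ s^i)\succ y_5)\}.
\end{align*}
The words of $\Us$ are left rigid, and those of $\widetilde\Us$ are right rigid. Let $Y=y_1\succ(y_2\succ y_3)$ and
\[
\Ws_F=y_1\succ\Ps,\quad\Ws_G=\Ts\succ(y_5\succ y_6),\quad
\Ws_J=Y\prec\widetilde\Ts,\quad\Ws_H=(\Ts\succ y_5)\prec\widetilde\Ts.
\]

Let $\Ws$ be one of these four sets, and consider the monomials with image in $\Ws$. Their submonomials of degree two will be called the \emph{cherries} of $\Ws$. The set $\Ws_F$ has one cherry, $y_3\succ y_4$. Each of the others has two: first $y_2\succ y_3$, and second $y_5\succ y_6$ for $\Ws_G$, or $y_7\prec y_8$ for $\Ws_J,\Ws_H$. A \emph{contraction} of $\Ws$ is obtained by replacing the first cherry by $z$, the second by $z'$, or both, in all its words.

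If one of the two root factors of a monomial is fixed, together with the root operation, then the monomial has its image in $\Ws$ exactly when the image of the other factor lies in a certain set. The nonempty sets arising in this way are the \emph{factor sets} of $\Ws$. They are found by removing the first or last bracket from the outermost level. We obtain the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{c|l|l}
&factor sets&contractions\\
\hline
$\Ws_F$&$\{y_1\}$, \ $\Ps$&$\Ps'$\\
$\Ws_G$&$\Ts$, \ $\{y_5\succ y_6\}$&$\Us\succ(y_5\succ y_6)$, \ $\Ts\succ z'$, \ $\Us\succ z'$\\
$\Ws_J$&$\{y_1\}$, \ $(y_2\succ y_3)\prec\widetilde\Ts$, \ $\{Y\}$, \ $\widetilde\Ts$&
$(y_1\succ z)\prec\widetilde\Ts$, \ $Y\prec\widetilde\Us$, \ $(y_1\succ z)\prec\widetilde\Us$\\
$\Ws_H$&$\Ts$, \ $y_5\prec\widetilde\Ts$, \ $\Ts\succ y_5$, \ $\widetilde\Ts$&
$(\Us\succ y_5)\prec\widetilde\Ts$, \ $(\Ts\succ y_5)\prec\widetilde\Us$,\\
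&&$(\Us\succ y_5)\prec\widetilde\Us$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:detect}
Every set in the last two columns is detected by $\UT_9(\Ec)$ and by $\Nc_5$. The sets $\{y_1\},\Ps,\Ps'$ are also detected by $\Bc$ and by $\Nc_4$.
\end{lemma}
\begin{Proof}
Apart from $y_1$ and $y_5\succ y_6$, all words in these sets are exceptional. For $\Ps'$, we take $h=m-1$ in \eqref{excword}. For the sets involving $\Ts$ or $\widetilde\Ts$, we take $h=3$, and for the others $h=2$. Reflection is needed for the sets involving $\widetilde\Ts$ and for $(y_1\succ z)\prec\widetilde\Us$. In each set, the substitution of Lemma~\ref{lem:exceptional} gives all occurrences of $s$ the same value, and likewise for $s'$. Neither the substitution nor the value of the word depends on $i,j$. For $y_5\succ y_6$, the substitution $y_5\mapsto\mathsf r$, $y_6\mapsto\mathsf p$ has the same separating property. For $y_1$, use $\mathsf r$.

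In each set, the sequences of variables arise from a fixed sequence of $N\leq8$ distinct variables by inserting arbitrary powers of $s$ and $s'$, where present, at fixed and different places. There is one word for each such sequence. Tensor the value of the $l$th fixed variable with $e_{l,l+1}$. Tensor the value of a repeated variable inserted after $l$ fixed variables with $e_{l+1,l+1}$. Send all other variables to zero. The $(1,N+1)$ entry of the value of a monomial then vanishes unless its sequence of variables is one of those described. Hence this entry is the required functional times a fixed nonzero element of $\Ec$. This proves the assertion for $\UT_9(\Ec)$.

The same substitutions show that each word of the table is the only regular word in its class. Define the excess of a word or skeleton as the sum of $l-2$ over its levels with $l\geq2$ factors. Moves preserve the excess. By Lemma~\ref{lem:atoms}, they preserve it separately for the skeleton and for each atom. In the table, skeletons have excess at most two and atoms have excess at most one. In the first row, the total excess is at most one. So no equivalent word has a level with five or more factors, or with four or more in the first row. Factor the free $S$-algebra by the span of the classes containing a word with a level of at least $d$ factors. This span is an ideal stable under $S$, and the quotient belongs to $\Nc_d$. Our classes remain basis elements for $d=5$, and for $d=4$ in the first row. Thus $\Nc_d$ detects each of the words separately, and hence each set.

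For $\Bc$, we use Lemma~\ref{lem:B} with $\sigma=e_{11}+e_{23}$, sending unmentioned variables to zero. Substituting a nonzero element of $V_1$ detects $\{y_1\}$. For $\Ps'$, substitute
\[
y_1\mapsto a,\quad y_2\mapsto(\eps_1)_0,\quad z\mapsto e_{12},\quad s\mapsto e_{32},\quad y_5\mapsto e_{23},
\]
and take the coefficient of $(\eps_3)_2$. The last matrix must be $y_5$. Since $\sigma e_{23}=0$, it must be the one without $\sigma$ in \eqref{value}. The preceding factors are $\sigma e_{12}=e_{12}$ and $\sigma e_{32}=e_{22}$, and they must carry $\eps_1$ to $\eps_2$. They therefore spell $zs^i$, and the coefficient is $\chi_{\Ps'}$. For $\Ps$, substitute
\[
y_2\mapsto a,\quad y_3\mapsto(\eps_3)_0,\quad y_4\mapsto e_{31},\quad s\mapsto e_{11},\quad y_5\mapsto e_{13}.
\]
Since $\eps_3\sigma=0$, the first matrix, if any, is $y_4$ and occurs without $\sigma$. Since $\eps_1\sigma=\eps_1$, a product ending at $\eps_3$ continues with $s^iy_5$ and stops there. The coefficient of $(\eps_3)_2$ is thus $\chi_{\Ps}+\chi_{\{y_2\prec y_3\}}$. Replacing the three matrices by zero gives the second summand alone, and we subtract it.
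\end{Proof}

\noindent\textbf{The coefficient functionals.}

\begin{proposition}
\label{prop:functional}
Let $\Ws$ be one of the four families, and suppose a class $\Vc$ detects its factor sets and contractions. Let $w$ be a word of $\Ws$ of degree $n$, with its variables renamed $x_1,\ldots,x_n$ from left to right. Then there is a linear functional $\lambda$ on $\Fc$ which agrees with $\chi_{\{w\}}$ on nonsymmetric monomials of degree $n$, and vanishes on all consequences of the identities of $\Vc$ of degree less than $n$.
\end{proposition}
\begin{Proof}
For $I\subseteq\{1,\ldots,n\}$, let $\theta_I$ be the endomorphism which restores the original name of $x_i$ for $i\in I$ and sends all other variables to zero. Put
\[
\lambda=\sum_I(-1)^{n-|I|}\,\chi_{\Ws}\circ\theta_I.
\]
On a nonsymmetric monomial of degree $n$, only the full set $I$ contributes. A word of $\Ws$ is determined by its sequence of variables, so the first property holds. If a monomial omits some $x_i$, $i\leq n$, the terms for $I$ and $I\cup\{i\}$ cancel. In particular, $\lambda$ vanishes in degrees less than $n$.

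The consequences in question are spanned by elements of two kinds. The first kind is the product, in either order and by either operation, of a monomial and an identity of $\Vc$. Its image under $\theta_I$ is zero or of the same kind. Since the factor sets are detected, $\chi_{\Ws}$ vanishes on it.

The second kind is $g(p_1,\ldots,p_l)$, where $g$ is an identity of degree less than $n$ and $p_i\in\Fc$. Let $p_i^\circ$ be the linear part of $p_i$. Then $\lambda(g(p_1^\circ,\ldots,p_l^\circ))=0$ by degree. As $\theta_I$ commutes with taking linear parts, it is enough to prove
\begin{equation}
\chi_{\Ws}\bigl(g(p_1,\ldots,p_l)-g(p_1^\circ,\ldots,p_l^\circ)\bigr)=0
\label{nonlinear}
\end{equation}
for arbitrary $p_i$ not involving $z,z'$.

Expand $g(p_1,\ldots,p_l)$ without collecting terms. A term is a monomial of $g$ together with a choice of a monomial of the appropriate $p_i$ at each leaf. The left side of \eqref{nonlinear} is the sum of the coefficients of those terms which have their image in $\Ws$ and use at least one chosen monomial of degree two or more. The last condition holds exactly when some cherry of $\Ws$ lies inside a chosen monomial.

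For a nonempty set $Z$ of cherries, let $\Ws^Z$ be the corresponding contraction. Let $p_i^Z$ arise from $p_i$ by replacing each submonomial belonging to $Z$ with its new variable. The variables of a cherry occur only once in a word of $\Ws$. So a term has its image in $\Ws^Z$ after this replacement if and only if its image was in $\Ws$ and every cherry of $Z$ lay inside a chosen monomial. By inclusion and exclusion, the left side of \eqref{nonlinear} equals
\[
\sum_{Z\neq\varnothing}(-1)^{|Z|-1}\chi_{\Ws^Z}\bigl(g(p_1^Z,\ldots,p_l^Z)\bigr).
\]
Each argument is an identity of $\Vc$, and each $\Ws^Z$ is detected. Hence the sum is zero.
\end{Proof}

\begin{theorem}
\label{thm:main}
Let $\Vc$ be a class of $S$-algebras over an arbitrary field, and consider its identities in the operations $\prec,\succ$.
\begin{enumerate}
\item[(a)] If $\Vc$ contains $\Ec$ or $\UT_9(\Ec)$, its nonsymmetric identities in $\NB$ are exactly the elements of $K$. In arity $n\geq5$, they form a space of dimension
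\[
\binom{2n-2}{n-1}-2^{n-5}(n^2+7n-1)+3.
\]
For $n\geq8$, the $n-2$ identities of $\Sigma_n$ are a basis of this space modulo the nonsymmetric consequences of lower arities.
\item[(b)] If $\Vc$ contains $\UT_9(\Ec)$ or $\Nc_5$, then for every $n\geq8$ the set $\Sigma_n$ is linearly independent modulo the consequences of all identities of $\Vc$ of degree less than $n$.
\item[(c)] If $\Vc$ contains $\Bc$ or $\Nc_4$, then no $F_r$, $r\geq3$, follows from the identities of $\Vc$ of smaller degree.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, the identities of $\Vc$ have no finite basis.
\end{theorem}
\begin{Proof}
Part (a) follows from Theorems~\ref{thm:faithful}, \ref{thm:dimension} and \ref{thm:SY}.

Enlarging a class can only remove identities. So in (b) we may assume that $\Vc$ is $\{\UT_9(\Ec)\}$ or $\Nc_5$. The identities of either class are stable under reflection. Let $f_n,g_n$ be the right sides of $F_{n-2},G_{n-3}$, let $j_n$ be the left side of $J_{n-4}$, and let $Z_p=T_p\prec\widetilde T_{n-p}$. Then
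\[
J_{n-4}=j_n-Z_4,\qquad H_{p,n-p-1}=Z_p-Z_{p+1}.
\]
Up to the names of the variables, $f_n,g_n,j_n$ belong to $\Ws_F,\Ws_G,\Ws_J$, and $Z_5,\ldots,Z_{n-4}$ belong to $\Ws_H$. Suppose a linear combination of $\Sigma_n$ follows from identities of smaller degree. By Lemma~\ref{lem:detect} and Proposition~\ref{prop:functional}, all these words and their reflections have coefficient zero in it.

Each of $f_n,g_n,j_n,\rho f_n,\rho g_n,\rho j_n$ occurs exactly once among the sides of the members of $\Sigma_n$. Indeed, the singleton positions are $\{1,2,3\}$ for $F_{n-2}$, $\{1,2,n-1\}$ for $G_{n-3}$, the reflected sets for their reflections, and $\{1,2,n-1,n\}$ for all other members. Within each group, the words are distinguished by their outermost levels. So the first six members of $\Sigma_n$ have coefficient zero. The words $Z_{n-4},Z_{n-5},\ldots,Z_5$ then show in turn that $H_{p,n-p-1}$ has coefficient zero for $p=n-5,n-6,\ldots,4$.

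For (c), the same two results give a functional which is nonzero on $F_r$ and zero on the consequences of identities of smaller degree. Finally, a finite basis would have bounded degree, which (b) and (c) exclude.
\end{Proof}

Theorem~\ref{thm:SY} is the case of (a) in which $\Vc$ consists of all $S$-algebras.

\begin{remark}
The identities of $\Nc_d$ in $\prec,\succ$ have a finite basis if and only if $d\leq3$. For $d\geq4$, this is Theorem~\ref{thm:main}(c). For $d\leq2$, both operations are zero.

For $d=3$, a basis consists of the second identity in \eqref{NB} and the four identities
\[
a\succ(b\succ c)=0,\quad a\succ(b\prec c)=0,\quad(a\succ b)\prec c=0,\quad(a\prec b)\prec c=0.
\]
They hold because each left side is a product of three factors. Modulo these four, every nonzero monomial is built from one variable by the steps $w\mapsto w\succ x$ and $w\mapsto x\prec w$. The two kinds of steps commute by \eqref{NB}. So such a monomial of degree at least two is determined by its sequence of variables and the position of its only singleton. Moves preserve both data. These words have excess zero, so they remain linearly independent in the algebra of $\Nc_3$ constructed in the proof of Lemma~\ref{lem:detect}. Hence there are no further identities.
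\end{remark}

\end{document}
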